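# A short proof of the Effros–Hahn and Fredholm properties of almost amenable groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nistor proved that an almost amenable, Hausdorff, second countable groupoid satisfies the generalized Effros–Hahn conjecture, and that it is Fredholm if it is a pair groupoid over a dense open invariant set. His proof rests on the Effros–Hahn theorem of Renault and Ionescu–Williams. We prove both statements directly. An almost invariant partition of unity shows that the norm of an operator is approached by vectors supported arbitrarily close to a compact piece of one orbit. Weak\* limits of these vector states live on that orbit, so they give induced representations.

## 1. Introduction

Throughout, $G\rightrightarrows M$ is a second countable, locally compact, Hausdorff groupoid with a Haar system, and $A=C^*(G)$. The range and source maps are $r$ and $s$. We write $\pi_x$ for the regular representation on $L^2(G_x)$, where $G_x=s^{-1}(x)$.

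The groupoid is *almost amenable* if there are open invariant sets $\emptyset=U_{-1}\subset U_0\subset\dots\subset U_N=M$ such that its restriction to each $U_{i+1}\setminus U_i$ is topologically amenable. We prove the main theorem of [N] (Theorem 3.5 there).

**Theorem.** *Let $G$ be almost amenable.*

**(a)** *Every primitive ideal of $C^*(G)$ is the kernel of a representation induced from a unitary representation $\sigma$ of an isotropy group $G_x^x$.*

**(b)** *Suppose that $G_{M_0}\simeq M_0\times M_0$ for an open, dense, invariant set $M_0\subset M$. Then $G$ is Fredholm. That is, for $a\in C_r^*(G)$ and $x_0\in M_0$, the operator $1+\pi_{x_0}(a)$ is Fredholm if and only if $1+\pi_x(a)$ is invertible for every $x\in F:=M\setminus M_0$.*

### Previous proofs

For actions of amenable groups, (a) is due to Sauvageot [S] and Gootman–Rosenberg [GR], who also allow noncommutative coefficients. For amenable groupoids it is the theorem of Ionescu and Williams [IW1], which builds on Renault [R3].

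That proof restricts an irreducible representation to the $C^*$-algebra of the bundle of all closed subgroups of $G$. It applies an equivariant version of Effros's ideal center decomposition [R3, Thm. 2.2], proves ergodicity of the resulting measure on a primitive ideal space, and induces back to $G$. It then invokes two deep weak containment theorems [R3, Thms. 3.3 and 3.6]. I know of no other proof in this generality, and recent work such as [CN1, CN2] takes the result as an input.

Nistor obtains (a) from [IW1] by passing to extensions. He then deduces (b) from (a) using exhaustive families of representations [NP]. Later Fredholm criteria treat special classes, such as stratified submersion Lie groupoids [CNQ] and amenable étale groupoids [AZ].

### What is new

The theorem is known, and the contribution is its proof.

* Part (b) is proved in Section 3, independently of (a) and without induced representations.
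* Part (a) is proved in Section 4. Two short arguments, Lemmas 2 and 3, replace the subgroup bundle, the ideal center decomposition and both weak containment theorems. They reduce (a) to the classical case of a single orbit, which we also prove.
* All strata are treated at once, with no exact sequences.

The only substantial theorem about groupoids that we quote is Renault's disintegration theorem, which is also the starting point of the earlier proof. It involves neither amenability nor ideals. Our other tools are textbook measure theory and $C^*$-algebra theory.

Ionescu and Williams also show that $\sigma$ can be taken irreducible. This is not part of Nistor's statement, but the appendix recovers it by the same method.

Several ideas are borrowed. Lemma 1 is the usual argument that amenability implies $C^*(G)=C^*_r(G)$ [R1, §II.3]. Lemma 2 adapts operator norm localization from coarse geometry and limit operator theory [CTWY, LS, ŠW]. The new point is to localize *transversally to the orbits*, inside an arbitrary representation. Local norms at a point of an étale groupoid appear in [CN1]. Lemma 4 is a form of Mackey's imprimitivity theorem; compare [MRW, §3].

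## 2. Preliminaries

Let $\lambda^y$ be the left Haar system on the fibres $r^{-1}(y)$, and let $\lambda_y$ be its image under inversion. The algebra $A$ is separable, and we fix a countable dense set $D\subset A$. Representations are nondegenerate and act on separable Hilbert spaces. Orbits are $\sigma$-compact, hence Borel.

**Disintegration** ([R2, Prop. 4.2]; see also [MW, §7]). Every representation $L$ of $A$ is equivalent to one of the following form.

* There is a Radon measure $\mu$ on $M$ such that $\nu=\int\lambda^y\,d\mu(y)$ is equivalent to $\nu^{-1}=\int\lambda_y\,d\mu(y)$. The derivative $\Delta=d\nu/d\nu^{-1}$ can be chosen to be a Borel homomorphism $G\to(0,\infty)$.
* There is a Borel field of Hilbert spaces $(\mathcal H_y)_{y\in M}$, and a Borel family of unitaries $U_g:\mathcal H_{s(g)}\to\mathcal H_{r(g)}$ with $U_{g\gamma}=U_gU_\gamma$.
* $L$ acts on $\int^\oplus\mathcal H_y\,d\mu(y)$, and for $f\in C_c(G)$,

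$$
\langle L(f)\xi,\eta\rangle=\int_G f\,d\nu_{\xi,\eta},\qquad
d\nu_{\xi,\eta}(g)=\langle U_g\xi(s(g)),\eta(r(g))\rangle\,\Delta(g)^{-1/2}\,d\nu(g). \tag{1}
$$

The measure $\nu_{\xi,\eta}$ has finite variation on compact sets.

Bounded Borel functions on $M$ act on this Hilbert space by multiplication. For $h\in C_c(M)$,

$$
hL(f)=L((h\circ r)f),\qquad L(f)h=L((h\circ s)f). \tag{2}
$$

Hence the multiplication operators are determined by $L$ and lie in $L(A)''$. By (1), invariant functions commute with $L$. We say that $L$ *lives on* an invariant Borel set $Y$ if $1_Y$ acts as the identity.

**Ergodicity.** If $L$ is irreducible, each bounded invariant Borel function acts as a scalar, by Schur's lemma. Intersecting the corresponding level sets gives:

> **(E)** Given an irreducible $L$ and countably many bounded invariant Borel functions on $M$, there is a nonempty invariant Borel set on which $L$ lives and on which all these functions are constant.

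**Amenability.** We use the following standard form of topological amenability [ADR, §2.2]. There are nonnegative functions $\zeta_n\in C_c(G)$ with

$$
\int\zeta_n^2\,d\lambda^y\le1\quad(y\in M),\qquad
e_n(g):=\int\zeta_n(\gamma)\,\zeta_n(g^{-1}\gamma)\,d\lambda^{r(g)}(\gamma)\longrightarrow1, \tag{3}
$$

where the convergence is uniform on compact sets.

If $G$ is almost amenable, take such functions on each stratum, extend them by zero, and add them. We get Borel functions $\zeta_n\geq0$, each vanishing outside a compact set $K_n\subset G$, which satisfy (3) with *pointwise* convergence. This is all we shall use. Note that $0\le e_n\le1$ by Cauchy–Schwarz.

## 3. Proof of (b)

**Lemma 1.** *If $L$ lives on $Y$, then $\|L(a)\|\le\sup_{x\in Y}\|\pi_x(a)\|$ for all $a\in A$.*

*Proof.* For a square integrable section $\xi$ vanishing outside $Y$, define $\xi_{n,x}:G_x\to\mathcal H_x$ by

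$$
\xi_{n,x}(\gamma)=\zeta_n(\gamma)\,\Delta(\gamma)^{1/2}\,U_\gamma^{-1}\xi(r(\gamma)).
$$

This is zero for $x\notin Y$. Since $\Delta\,d\nu^{-1}=d\nu$, (3) gives $\int\|\xi_{n,x}\|_2^2\,d\mu(x)\le\|\xi\|^2$.

Let $f\in C_c(G)$, and recall that $\pi_x(f)u(\gamma)=\int f(g)u(g^{-1}\gamma)\,d\lambda^{r(\gamma)}(g)$. As $U$ and $\Delta$ are multiplicative, Fubini's theorem gives

$$
\int_M\langle(\pi_x(f)\otimes1)\xi_{n,x},\eta_{n,x}\rangle\,d\mu(x)=\int_G e_nf\,d\nu_{\xi,\eta}.
$$

The left side has modulus at most $\sup_{x\in Y}\|\pi_x(f)\|\,\|\xi\|\,\|\eta\|$. The right side tends to $\langle L(f)\xi,\eta\rangle$ by dominated convergence. This proves the lemma on $C_c(G)$, and hence on $A$. ∎

For $a\in A$, the function $x\mapsto\|\pi_x(a)\|$ is invariant, by right translation. It is also lower semicontinuous. Indeed, for $f\in C_c(G)$ and $c\geq0$, we have $\|\pi_x(f)\|>c$ exactly when $\|f*u\|_{L^2(G_x)}>c\|u\|_{L^2(G_x)}$ for some $u\in C_c(G)$. This is an open condition on $x$. The case of general $a$ follows by uniform approximation.

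*Proof of (b).* Lift $a$ to $A$, and write $\pi_0=\pi_{x_0}$. Let $J$ be the ideal of all $b\in A$ such that $\pi_0(b)$ is compact. By Atkinson's theorem and spectral permanence, $1+\pi_0(a)$ is Fredholm if and only if $1+a$ is invertible in the unitization $(A/J)^+$.

Under $\pi_0$, the functions $f\in C_c(G_{M_0})=C_c(M_0\times M_0)$ act as integral operators, and these form a dense set of compact operators. They act as zero under $\pi_x$ for $x\in F$. Since $M_0$ is a dense orbit, semicontinuity gives

$$
\|\pi_x(b)\|=\|\pi_x(b-f)\|\le\|\pi_0(b)-\pi_0(f)\|\qquad(x\in F,\ b\in A).
$$

So $\pi_x$ vanishes on $J$ for $x\in F$. Therefore, if $1+\pi_0(a)$ is Fredholm, then $1+\pi_x(a)$ is invertible for all $x\in F$.

Conversely, suppose that $1+a$ is not invertible in $(A/J)^+$. Irreducible representations detect invertibility in a $C^*$-algebra. So $1+L(a)$ is not invertible for some irreducible representation $L$ of $A$ vanishing on $J$. As $L$ vanishes on $C_c(G_{M_0})$, (2) shows that $C_c(M_0)$ acts as zero. Thus $L$ lives on $F$.

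Apply (E) to $1_F$ and the functions $x\mapsto\|\pi_x(b)\|$, $b\in D$. Pick $x$ in the resulting set $Y\subset F$. By Lemma 1, $\|L(b)\|\le\|\pi_x(b)\|$ for all $b\in D$, and hence for all $b\in A$. So $L$ factors through $\pi_x$, and $1+\pi_x(a)$ is not invertible. ∎

## 4. Proof of (a)

### Local norms

Fix a representation $L$. For $a\in A$ and a compact set $S\subset M$, define

$$
\|a\|_S=\inf\{\|L(a)1_W\| : W\supset S\text{ open}\}.
$$

For a compact set $K\subset G$ and $x\in M$, the set $Kx:=r(K\cap G_x)$ is a compact subset of the orbit of $x$. Put

$$
N_a(x)=\sup_{K}\|a\|_{Kx}\le\|L(a)\|.
$$

The function $N_a$ is invariant. Indeed, if $g$ goes from $x$ to $y$, then $Ky=K'x$ for the compact set $K'=(K\cap G_y)g$.

It is also lower semicontinuous, hence Borel. Indeed, for open $W$ the set

$$
V(K,W):=\{x: Kx\subset W\}=M\setminus s\big(K\setminus r^{-1}(W)\big)
$$

is open, so each function $x\mapsto\|a\|_{Kx}$ is upper semicontinuous. The supremum defining $N_a$ may be taken over a sequence of compact sets $C_1\subset C_2\subset\cdots$ whose interiors cover $G$. What this argument shows, and all that we use or claim, is that $N_a$ is a countable supremum of upper semicontinuous functions and is therefore **Borel**; no semicontinuity of $N_a$ itself is needed.

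**Lemma 2 (localization).** *If $L$ lives on $Y$, then $\|L(a)\|\le\sup_{x\in Y}N_a(x)$ for all $a\in A$.*

*Proof.* Let $c>\sup_YN_a$, and fix $n$. The open sets $V(K_n,W)$ with $\|L(a)1_W\|<c$ cover $Y$, and countably many of them suffice. So there is a countable Borel partition $\mathcal B$ of $Y$, together with open sets $W_B$, such that

$$
B\subset V(K_n,W_B),\qquad\|L(a)1_{W_B}\|<c\qquad(B\in\mathcal B).
$$

Spread this partition along the orbits by setting

$$
q_B(y)=\Big(\int_{s^{-1}(B)}\zeta_n^2\,d\lambda^y\Big)^{1/2}. \tag{4}
$$

Then $\sum_Bq_B^2\le1$. Moreover $q_B$ vanishes outside $W_B$, because $q_B(y)\ne0$ forces $y\in K_nx$ for some $x\in B$. By Cauchy–Schwarz, the weakly convergent sum $\Phi_n(T)=\sum_Bq_BTq_B$ therefore satisfies

$$
\|\Phi_n(T)\|\le\|T\|\quad\text{for all bounded }T,\qquad\|\Phi_n(L(a))\|\le c. \tag{5}
$$

For $f\in C_c(G)$, formula (1) gives

$$
\langle\Phi_n(L(f))\xi,\eta\rangle=\int k_{n,\mathcal B}\,f\,d\nu_{\xi,\eta},
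\qquad k_{n,\mathcal B}(g)=\sum_Bq_B(r(g))\,q_B(s(g)). \tag{6}
$$

By Cauchy–Schwarz and left invariance,

$$
\int_{s^{-1}(B)}\zeta_n(\gamma)\zeta_n(g^{-1}\gamma)\,d\lambda^{r(g)}(\gamma)\le q_B(r(g))\,q_B(s(g)).
$$

Summing over $B$ yields

$$
e_n\le k_{n,\mathcal B}\le1\quad\text{on }r^{-1}(Y). \tag{7}
$$

Now let $n\to\infty$. The measure $\nu_{\xi,\eta}$ is carried by $r^{-1}(Y)$, so $\Phi_n(L(f))\to L(f)$ weakly, by dominated convergence. By density and the first bound in (5), $\Phi_n(L(a))\to L(a)$ weakly. The second bound in (5) gives $\|L(a)\|\le c$. ∎

**Lemma 3 (passing to an orbit).** *Let $S$ be a compact subset of an orbit $O$, and let $a\in A$. There is a representation $\pi$, possibly zero, which lives on $O$ and satisfies $\ker\pi\supset\ker L$ and $\|\pi(a)\|\ge\|a\|_S$.*

*Proof.* We may assume $\|a\|_S>0$. Fix a metric on $M$. Choose unit vectors $\xi_j$ supported in the $1/j$-neighbourhood of $S$, with $\|L(a)\xi_j\|\ge\|a\|_S-1/j$.

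Along a subsequence, the states $\langle L(\cdot)\xi_j,\xi_j\rangle$ converge weak\* to a positive functional $\varphi$ of norm at most $1$. It vanishes on $\ker L$, and $\varphi(a^*a)\ge\|a\|_S^2$. So its GNS representation $\pi$ satisfies $\ker\pi\supset\ker L$ and $\|\pi(a)\|\ge\|a\|_S$.

Let $\eta$ be the cyclic vector, and let $h\in C_c(M\setminus S)$. Then $h\xi_j=0$ for large $j$. By (2), for every $f\in C_c(G)$,

$$
\langle\pi(f)h\eta,\eta\rangle=\varphi((h\circ s)f)=\lim_j\langle L(f)h\xi_j,\xi_j\rangle=0. \tag{8}
$$

Since $\eta$ is cyclic, $h\eta=0$. Hence $\eta=1_S\eta=1_O\eta$. The projection $1_O$ commutes with $\pi$ and fixes a cyclic vector, so it is the identity. ∎

### Representations living on one orbit

We recall the definition of induction (see [IW2]). Let $H=G_x^x$, with left Haar measure $dt$ and modular function $\delta$. A unitary representation $\sigma$ of $H$ acts on $w\in C_c(H)$ by $\sigma(w)=\int w(t)\sigma_t\,\delta(t)^{-1/2}dt$. The representation $\operatorname{Ind}\sigma$ acts by left convolution on the Hausdorff completion of $C_c(G_x)\otimes\mathcal H_\sigma$ for the form

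$$
\langle u\otimes v,u'\otimes v'\rangle=\langle\sigma(u'^**u)v,v'\rangle,\qquad
(u'^**u)(t)=\int\overline{u'(\gamma)}\,u(\gamma t)\,d\lambda_x(\gamma).
$$

**Lemma 4 (imprimitivity).** *A nonzero representation $\pi$ living on the orbit $O$ of $x$ is induced from $H=G_x^x$.*

*Proof.* Write $\pi$ in the form (1), with $\mu$ carried by $O$. Let $\sigma=U|_H$. This is a Borel, hence continuous, unitary representation on $\mathcal H_x$.

Since $G_x$ is $\sigma$-compact and metrizable, $r:G_x\to O$ has a Borel section $y\mapsto\gamma_y$ with $\gamma_x=x$. The map $(y,t,z)\mapsto\gamma_yt\gamma_z^{-1}$ gives Borel coordinates $O\times H\times O$ on $r^{-1}(O)$.

In these coordinates, $\lambda^x$ is a $\sigma$-finite measure on $H\times O$ that is invariant under left translation by $H$. By the usual argument for uniqueness of Haar measure, it equals $dt\times\kappa$ for a $\sigma$-finite measure $\kappa$ on $O$. (Take $0\le w\in C_c(H)$ with $\int w(t^{-1})\,dt=1$. Fubini's theorem shows that the projection of $w(t)\delta(t)^{-1}d\lambda^x(t,z)$ to $O$ works.) By left invariance, $\lambda^y=dt\times\kappa$ for every $y\in O$. Thus

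$$
d\nu=d\mu(y)\,dt\,d\kappa(z),\qquad d\nu^{-1}=d\kappa(y)\,\delta(t)^{-1}dt\,d\mu(z).
$$

These measures are equivalent. Hence $d\mu=\rho\,d\kappa$ with $\rho>0$, and $\Delta(y,t,z)=\rho(y)\delta(t)/\rho(z)$ almost everywhere. The unitary sending $\xi$ to $y\mapsto\rho(y)^{1/2}U_{\gamma_y}^{-1}\xi(y)$ turns (1) into

$$
(\pi(f)\xi)(y)=\int_O\sigma\big(f(y,\cdot,z)\big)\,\xi(z)\,d\kappa(z),\qquad \xi\in L^2(O,\kappa;\mathcal H_x). \tag{9}
$$

It remains to recognize (9) as $\operatorname{Ind}\sigma$. For $u\in C_c(G_x)$ put $u_y(t)=u(\gamma_yt)$. In our coordinates,

$$
u'^**u=\int_O(u'_y)^**u_y\,d\kappa(y),\qquad(f*u)_y=\int_Of(y,\cdot,z)*u_z\,d\kappa(z),
$$

where $w^*(t)=\overline{w(t^{-1})}$. So $u\otimes v\mapsto\big(y\mapsto\sigma(u_y)v\big)$ is an isometry intertwining $\operatorname{Ind}\sigma$ with (9).

Suppose $\xi$ is orthogonal to its range. Then for each $v$, the locally $\lambda_x$-integrable function $\gamma_yt\mapsto\delta(t)^{1/2}\langle\sigma_tv,\xi(y)\rangle$ annihilates $C_c(G_x)$, so it vanishes almost everywhere. Letting $v$ run through a countable dense set gives $\xi=0$. So the isometry is onto. ∎

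### Conclusion

*Proof of (a).* Let $L$ be irreducible. Apply (E) to the Borel functions $N_a$, $a\in D$, and pick $x$ in the resulting set. By Lemma 2,

$$
\|L(a)\|\le N_a(x)=\sup_j\|a\|_{C_jx}\qquad(a\in D).
$$

Let $\pi$ be the direct sum of the representations given by Lemma 3 for the countably many pairs $(C_jx,a)$, $a\in D$. Then $\pi$ lives on the orbit of $x$, and $\ker\pi\supset\ker L$. Also $\|\pi(a)\|\ge\|L(a)\|$ for all $a\in D$, and hence for all $a\in A$. So $\ker\pi=\ker L$. By Lemma 4, $\pi$ is induced from $G_x^x$. ∎

This completes the proof of the Theorem.

## Appendix. The representation $\sigma$ can be taken irreducible

This refinement, due to Ionescu and Williams, is not used above. As in Sauvageot's work, the point is to obtain a homogeneous representation.

Let $L$ be irreducible, let $P=\ker L$, and let $\omega=\langle L(\cdot)\xi,\xi\rangle$ with $\|\xi\|=1$. Let $Q$ be the set of positive functionals of norm at most $1$ that vanish on $P$. It is convex, weak\* compact and metrizable.

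For compact $S\subset M$, let $Q_S$ consist of those $\varphi\in Q$ with $\varphi((h\circ s)f)=0$ for all $f\in C_c(G)$ and $h\in C_c(M\setminus S)$. As in (8), this says that the GNS vector is supported in $S$. The set $Q_S$ is closed and convex, and it contains every positive functional dominated by one of its members. So its nonzero extreme points are pure states.

**Step 1: multipliers.** Take successively finer countable Borel partitions $\mathcal B_j$ of $M$, with mesh tending to $0$. By Cauchy–Schwarz, the functions $k_{n,\mathcal B_j}$ of (6) decrease with $j$. Call the limit $k_n$. By (7), $e_n\le k_n\le1$.

By (1), a positive functional $\varphi=\langle\pi(\cdot)\eta,\eta\rangle$ is a Radon measure on $G$, so it can be multiplied by $k_n$. By (6),

$$
k_n\varphi=\lim_j\sum_{B\in\mathcal B_j}\langle\pi(\cdot)q_B\eta,q_B\eta\rangle\qquad\text{(weak* limit).} \tag{10}
$$

Thus $k_n\varphi$ is a positive functional of norm at most $\|\varphi\|$, and it vanishes on every ideal on which $\varphi$ vanishes. Also $k_n\varphi\to\varphi$ weak\* as $n\to\infty$.

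**Step 2: decomposition.** We claim that $k_n\omega=\int\psi\,d\tau_n(\psi)$ for a finite measure $\tau_n$ on $Q$ whose support lies in $\bigcup_xQ_{K_nx}$.

For $\varphi=\omega$, the $j$-th sum in (10) is the integral of a measure of mass at most $1$ on $Q$. That measure is carried by the states of the vectors $q_B\xi/\|q_B\xi\|$, $B\in\mathcal B_j$. Let $\tau_n$ be a subsequential limit of these measures.

Any $\psi\in\operatorname{supp}\tau_n$ is a limit of such states, for sets $B_j\in\mathcal B_j$ along a subsequence. These sets meet the compact set $s(K_n)$, so we may assume that they shrink to a point $x$. For each open $W\supset K_nx$ we eventually have $B_j\subset V(K_n,W)$, and then $q_{B_j}$ vanishes outside $W$. As in (8), $\psi\in Q_{K_nx}$.

**Step 3: homogeneity.** Fix an ideal $I\not\subset P$, and put $d_I(\varphi)=\|\varphi\|-\|\varphi|_I\|\geq 0$ for positive $\varphi$. We claim that $d_I(k_n\omega)=0$.

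Sequential approximate units for $A$ and $I$ show that $d_I$ is Borel and commutes with sums and integrals of positive functionals. If $\varphi=\langle\pi(\cdot)\eta,\eta\rangle$, then $d_I(\varphi)=\|Z\eta\|^2$, where $Z\in\pi(A)'$ projects onto the vectors annihilated by $\pi(I)$.

First suppose that $\pi$ lives on an orbit $O$. The coordinates of Lemma 4 give a probability measure $\kappa'$ on $O$ and jointly Borel densities $p_y$ with $q_B(y)^2=\int_Bp_y\,d\kappa'$ for $y\in O$. Let $E_j$ be the conditional expectation onto $\mathcal B_j$. By martingale convergence in $L^1(\kappa')$, for $g\in r^{-1}(O)$,

$$
k_n(g)=\lim_j\int\sqrt{E_jp_{r(g)}\;E_jp_{s(g)}}\,d\kappa'
=\int\sqrt{p_{r(g)}\,p_{s(g)}}\,d\kappa'=\sum_ih_i(r(g))\,h_i(s(g)).
$$

Here the $h_i(y)$ are the coordinates of $\sqrt{p_y}$ in a real orthonormal basis of $L^2(\kappa')$, so $\sum_i h_i^2\le1$. Hence $k_n\varphi=\sum_i\langle\pi(\cdot)h_i\eta,h_i\eta\rangle$, and

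$$
d_I(k_n\varphi)=\sum_i\|h_iZ\eta\|^2\le d_I(\varphi).
$$

By Step 2 and the proof of Lemma 3, this applies to every $\varphi\in\operatorname{supp}\tau_l$. Multiplication of measures by $k_n$ commutes with integration against $\tau_l$. Therefore

$$
d_I(k_nk_l\omega)\le d_I(k_l\omega)\longrightarrow0\qquad(l\to\infty).
$$

The limit holds because $\|k_l\omega\|\le1$, $k_l\omega\to\omega$ weak\*, and $\|\omega|_I\|=1$ by irreducibility.

Now let $\theta\le k_n\omega$ be the positive functional cut out by $Z$ in the GNS representation of $k_n\omega$. It vanishes on $I$ and has norm $d_I(k_n\omega)$. Each $k_l\theta$ also vanishes on $I$, so

$$
\|k_l\theta\|=d_I(k_l\theta)\le d_I(k_lk_n\omega)=d_I(k_nk_l\omega)\longrightarrow0.
$$

Since $k_l\theta\to\theta$ weak\*, we get $\theta=0$. This proves the claim.

**Step 4: a pure state.** As $\operatorname{Prim}A$ is second countable, there are ideals $I_1,I_2,\ldots\not\subset P$ such that every ideal not contained in $P$ contains one of them. Choose $n$ with $k_n\omega\ne0$. By Steps 2 and 3, there are a point $x$ and a nonzero $\psi\in Q_{K_nx}$ with $d_{I_i}(\psi)=0$ for all $i$.

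By Choquet's theorem, $\psi$ is an integral of extreme points of $Q_{K_nx}$. So some pure state in $Q_{K_nx}$ also has $d_{I_i}=0$ for all $i$. Its GNS representation $\pi$ is irreducible and lives on the orbit of $x$. Its kernel contains $P$ and contains no $I_i$, so it equals $P$. By Lemma 4, $\pi\simeq\operatorname{Ind}\sigma$. Since induction preserves direct sums, $\sigma$ is irreducible. ∎

## References

* **[ADR]** C. Anantharaman-Delaroche, J. Renault, *Amenable groupoids*, Monogr. Enseign. Math. 36, 2000.
* **[AZ]** K. Austin, J. Zhang, *Limit operator theory for groupoids*, arXiv:1903.08442.
* **[CN1]** J. Christensen, S. Neshveyev, *Isotropy fibers of ideals in groupoid C\*-algebras*, arXiv:2308.10768.
* **[CN2]** J. Christensen, S. Neshveyev, *The ideal structure of Exel–Pardo algebras and their higher rank analogues*, arXiv:2605.23728.
* **[CNQ]** C. Carvalho, V. Nistor, Y. Qiao, *Fredholm conditions on non-compact manifolds: theory and examples*, arXiv:1703.07953.
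* **[CTWY]** X. Chen, R. Tessera, X. Wang, G. Yu, *Metric sparsification and operator norm localization*, Adv. Math. 218 (2008).
* **[GR]** E. Gootman, J. Rosenberg, *The structure of crossed product C\*-algebras: a proof of the generalized Effros–Hahn conjecture*, Invent. Math. 52 (1979).
* **[IW1]** M. Ionescu, D. Williams, *The generalized Effros–Hahn conjecture for groupoids*, Indiana Univ. Math. J. 58 (2009); arXiv:0807.4683.
* **[IW2]** M. Ionescu, D. Williams, *Irreducible representations of groupoid C\*-algebras*, Proc. Amer. Math. Soc. 137 (2009); arXiv:0712.0596.
* **[LS]** M. Lindner, M. Seidel, *An affirmative answer to a core issue on limit operators*, J. Funct. Anal. 267 (2014).
* **[MRW]** P. Muhly, J. Renault, D. Williams, *Equivalence and isomorphism for groupoid C\*-algebras*, J. Operator Theory 17 (1987).
* **[MW]** P. Muhly, D. Williams, *Renault's equivalence theorem for groupoid crossed products*, NYJM Monographs 3, 2008.
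* **[N]** V. Nistor, *Fredholm criteria for pseudodifferential operators and induced representations of groupoid algebras*, arXiv:1602.04603.
* **[NP]** V. Nistor, N. Prudhon, *Exhaustive families of representations and spectra of pseudodifferential operators*, J. Operator Theory 78 (2017).
* **[R1]** J. Renault, *A groupoid approach to C\*-algebras*, Lecture Notes in Math. 793, 1980.
* **[R2]** J. Renault, *Représentation des produits croisés d'algèbres de groupoïdes*, J. Operator Theory 18 (1987).
* **[R3]** J. Renault, *The ideal structure of groupoid crossed product C\*-algebras*, J. Operator Theory 25 (1991).
* **[S]** J.-L. Sauvageot, *Idéaux primitifs induits dans les produits croisés*, J. Funct. Anal. 32 (1979).
* **[ŠW]** J. Špakula, R. Willett, *A metric approach to limit operators*, arXiv:1408.0678.

**Correction to Section 4.** The sentence "It is also lower semicontinuous, hence Borel" should read "It is also Borel." The paragraph it opens proves that $N_a$ is Borel, and only this property is used.
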